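# Positive-definite multipliers of twisted groupoid actions: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss, Kwaśniewski, McKee and Skalski identified the strict bounded positive-definite multipliers between twisted actions of an étale groupoid in two ways: as fibre-preserving strict completely positive maps of the full or reduced crossed products, and as coefficients of equivariant correspondences. We give a short direct proof, including the norm formulas and the uniqueness of the cyclic dilation. It needs no Fell absorption, induced representations, inverse semigroup crossed products or dilation theorem for kernels. The part about completely positive maps extends to Fell bundles with saturated target. We also show that the strictness hypothesis must be imposed on sections rather than fibre by fibre.

## 1. Introduction

Throughout, $G$ is a locally compact Hausdorff étale groupoid with unit space $X$. We assume neither separability nor unitality, and "cp" means completely positive. The following is the core result of Buss, Kwaśniewski, McKee and Skalski [BKMS, Theorem 8.5]. Its terms are defined in §2 and §4.1.

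**Theorem 1.** *Let $\mathcal A,\mathcal B$ be the Fell bundles of two twisted actions of $G$ on C\*-bundles over $X$. For a multiplier $T$ from $\mathcal A$ to $\mathcal B$, the following are equivalent.*

1. *$T$ is strict, bounded and positive definite.*
2. *$m_T$ extends to a strict cp map $m_T^{\rm r}:C_r^*(\mathcal A)\to C_r^*(\mathcal B)$.*
3. *$m_T$ extends to a strict cp map $m_T^{\rm f}:C^*(\mathcal A)\to C^*(\mathcal B)$.*
4. *$T=T_{\mathcal E,L,\xi,\xi}$ for an equivariant correspondence $(\mathcal E,L)$ and some $\xi\in C_b(\mathcal M(\mathcal E))$.*

*In this case*
$$\|m_T^{\rm f}\|_{cb}=\|m_T^{\rm r}\|_{cb}=\|m_T^{\rm f}\|=\|m_T^{\rm r}\|=\|T\|_{FS}=\|\xi\|^2=\sup_{x\in X}\|T_x\|.$$
*The triple $(\mathcal E,L,\xi)$ can be chosen cyclic, and a cyclic triple is unique up to unitary equivalence.*

**A necessary correction.** We call $T$ strict if the map it induces between the section algebras over $X$ is strict. Definition 8.1 of [BKMS] asks only that each fibre map $T_x$ be strict. With that literal reading, (1) does not imply (2), (3) or (4). Section 5 gives a counterexample, identifies the missing continuity condition, and states what holds without it. Conditions (2)–(4) are exactly those of [BKMS], so our reading of (1) is forced.

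**Previous work.** Scalar positive-definite functions on groupoids were treated by Renault [R], Ramsay–Walter [RW] and Paterson [Pat]. Bédos and Conti treated twisted actions of discrete groups on unital algebras [BC1], and later Fell bundles over discrete groups [BC2].

The only proof I know in the generality of Theorem 1 is that of [BKMS]. It reaches (2) and (3) through (4), as follows.

| Step | In [BKMS] | Here |
|---|---|---|
| cp map on the full algebra | the dilation (4), inverse semigroup covariant representations, and equivariant induction (§4, Proposition 5.14, Theorem 7.13) | one matrix lemma and Stinespring's construction |
| cp map on the reduced algebra | in addition, induced regular representations and Fell absorption (Proposition 6.4, Theorem 6.15) | one use of the Schwarz inequality |
| the dilation | a KSGNS theorem for kernels (Theorem 2.1), applied to a twisted kernel, followed by cocycle computations | the GNS form $b^*T(a^*a')b'$, with $G$ acting by conjugation |

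**What is new.** The main contribution is this shorter proof. Its key step, Lemma 3, shows that positivity of a matrix with entries supported in the bisections $U_i^{-1}U_j$ can be tested pointwise, even in the full C\*-algebra. The same argument gives the following extension, in a direction suggested in the introduction of [BKMS].

**Theorem 2.** *Let $\mathcal A,\mathcal B$ be Fell bundles over $G$, with $\mathcal B$ saturated, and let $T$ be a multiplier from $\mathcal A$ to $\mathcal B$. The following are equivalent:*

- *$T$ is bounded and positive definite;*
- *$m_T$ extends to a cp map $C^*(\mathcal A)\to C^*(\mathcal B)$;*
- *$m_T$ extends to a cp map $C_r^*(\mathcal A)\to C_r^*(\mathcal B)$.*

*Both extensions then have norm and cb-norm $\sup_x\|T_x\|$. Each is strict if and only if $T$ is strict.*

**Sources of ideas.** Lemma 3 is a groupoid version of the matrix algebras that Abadie and Ferraro [AF, §2] attach to a Fell bundle over a group. Buss, Ferraro and Sehnem [BFS, Appendix A] used those algebras to extend cp maps to full section algebras over discrete groups. Detecting the reduced algebra through its conditional expectation is standard; see Exel [E]. The form in §4.3 is Paschke's GNS form [Pas], and versions of it for discrete groups appear in [BC1, BC2]. From [BKMS] we take only the setting and the definitions.

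## 2. Fell bundles and multipliers

**Banach bundles.** All bundles are upper semicontinuous. We use three standard facts; see [FD, II.13–14], and [W, Appendix C] and [BE, §2] for the semicontinuous case.

- **(B1)** Every vector is a value of a continuous section. Uniform limits of continuous sections are continuous.
- **(B2)** A $C_0(X)$-submodule of $C_0(\mathcal E)$ that is dense in every fibre is dense.
- **(B3)** Let $\Gamma$ be a linear space of sections of a family of Banach spaces over $X$. If $\Gamma$ is dense in every fibre and its members have upper semicontinuous norm, then there is a unique Banach bundle topology making them continuous.

**Section algebras.** Let $\mathcal A=(A_g)_{g\in G}$ be a Fell bundle [K, BE], and put $A=C_0(\mathcal A|_X)$. The bundle is *saturated* if $A_gA_h$ always spans a dense subspace of $A_{gh}$. Products of sections are convolutions, bisections are open, and $G^x=r^{-1}(x)$.

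Call a section *elementary* if it lies in $C_c(\mathcal A|_U)$ for some bisection $U$. Such sections span $C_c(\mathcal A)$. If $f$ is elementary, then $f^*f$ lies in a C\*-algebra $C_0(\mathcal A|_V)\subseteq C_c(\mathcal A)$, with $V\subseteq X$ open and relatively compact. Hence every C\*-norm on $C_c(\mathcal A)$ satisfies
$$\|f\|=\|f\|_\infty\qquad(f\text{ elementary}).\tag{2.1}$$

The full algebra $C^*(\mathcal A)$ is the completion in the largest C\*-norm. The reduced algebra $C_r^*(\mathcal A)$ is the completion for left convolution on the Hilbert $A$-module defined by $\langle f,f'\rangle=(f^*f')|_X$. Write $\Lambda:C^*(\mathcal A)\to C_r^*(\mathcal A)$ for the quotient map.

Restriction to $X$ extends to the usual conditional expectation $P:C_r^*(\mathcal A)\to A$. It is faithful: for elementary $f$ we have $P(f^*y^*yf)=f^*P(y^*y)f$, so $P(y^*y)=0$ forces $y$ to annihilate the Hilbert module.

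Fix an increasing approximate unit $(e_\lambda)$ of $A$ in the dense ideal $C_c(\mathcal A|_X)$. It is an approximate unit for both section algebras, because for elementary $f$
$$\|f-e_\lambda f\|^2=\|(1-e_\lambda)ff^*(1-e_\lambda)\|\to0 .$$
For a second Fell bundle $\mathcal B$, define $B$ and $(e'_\mu)$ in the same way.

**Multipliers.** A *multiplier* from $\mathcal A$ to $\mathcal B$ is a family of bounded linear maps $T_g:A_g\to B_g$ such that $(m_Tf)(g)=T_g(f(g))$ defines a map $m_T:C_c(\mathcal A)\to C_c(\mathcal B)$. We often omit the subscript $g$. The multiplier is *bounded* if
$$\kappa:=\sup_{x\in X}\|T_x\|<\infty .$$
It is *positive definite* if
$$\sum_{i,j=1}^n b_i^*\,T(a_i^*a_j)\,b_j\ge0\quad\text{in }B_x\tag{2.2}$$
for all $x\in X$, $g_1,\dots,g_n\in G^x$, $a_i\in A_{g_i}$ and $b_i\in B_{g_i^{-1}}$. Repetitions among the $g_i$ are allowed. This is [BKMS, Definition 8.1] with $g_i,a_i$ replaced by $g_i^{-1},a_i^*$.

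A bounded positive-definite $T$ has cp fibre maps $T_x$, so it induces a cp map $T_X:A\to B$. Its norm is $\kappa$, since each $A_x$ is a quotient of $A$.

**Strictness.** A cp map $\phi:C\to D$ is *strict* if $\phi(c_\lambda)$ converges strictly in $\mathcal M(D)$ for some, equivalently every, approximate unit $(c_\lambda)$ of $C$ [L, Chapter 5]. For $\lambda\ge\lambda'$, the element $y=\phi(c_\lambda-c_{\lambda'})$ satisfies $0\le y\le\|\phi\|$, so $\|yd\|^2\le\|\phi\|\,\|d^*yd\|$. Thus
$$\phi\text{ is strict}\iff \phi(c_\lambda)d\text{ converges for all }d\in D\iff d^*\phi(c_\lambda)d\text{ converges for all }d\in D.\tag{2.3}$$
A bounded positive-definite multiplier $T$ is *strict* if $T_X$ is strict.

## 3. Complete positivity

In this section $\mathcal B$ is saturated. Given bisections $U_1,\dots,U_n$ and $x\in X$, put $I_x=\{i:x\in r(U_i)\}$. For $i\in I_x$, let $g_i$ be the unique arrow of $U_i$ with range $x$.

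**Lemma 3.** *Let $Q$ be either $C^*(\mathcal B)$ or $C_r^*(\mathcal B)$, and let $c_{ij}\in C_c(\mathcal B|_{U_i^{-1}U_j})$. Then $[c_{ij}]\ge0$ in $M_n(Q)$ if and only if*
$$\sum_{i,j\in I_x}b_i^*\,c_{ij}(g_i^{-1}g_j)\,b_j\ge0\qquad\text{for all }x\in X,\ b_i\in B_{g_i^{-1}}.$$

*Proof.* By (2.1), each $C_0(\mathcal B|_{U_i^{-1}U_j})$ is a closed subspace of $Q$. Let $D\subseteq M_n(Q)$ consist of the matrices whose $(i,j)$ entry lies in this subspace for all $i,j$. It is a C\*-subalgebra, because
$$(U_i^{-1}U_j)^{-1}=U_j^{-1}U_i,\qquad (U_i^{-1}U_j)(U_j^{-1}U_k)\subseteq U_i^{-1}U_k .$$

For $c\in D$, let $\rho_x(c)$ be the matrix $[c_{ij}(g_i^{-1}g_j)]_{i,j\in I_x}$, acting on the Hilbert $B_x$-module $\bigoplus_{i\in I_x}B_{g_i^{-1}}$. Its adjoint is $\rho_x(c^*)$.

The map $\rho_x$ is also multiplicative. Let $i,k\in I_x$, and suppose $g_i^{-1}g_k=pq$ with $p\in U_i^{-1}U_j$ and $q\in U_j^{-1}U_k$. Write $p=h_i^{-1}h_j$ with $h_i\in U_i$ and $h_j\in U_j$. Then $s(h_i)=s(g_i)$, so $h_i=g_i$. It follows that $j\in I_x$, $h_j=g_j$ and $q=g_j^{-1}g_k$. Thus convolution becomes matrix multiplication.

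The homomorphisms $\rho_x$ are jointly faithful. Indeed, every point of $U_i^{-1}U_j$ equals $g_i^{-1}g_j$ for some $x$. If $\rho_x(c)=0$, then $c_{ij}(g_i^{-1}g_j)B_{g_j^{-1}}=0$, and saturation gives $c_{ij}(g_i^{-1}g_j)=0$.

An injective homomorphism of C\*-algebras reflects positivity. So $c\ge0$ if and only if every $\rho_x(c)\ge0$. This holds if and only if $\langle b,\rho_x(c)b\rangle\ge0$ for all $x$ and $b$ [L, Lemma 4.1]. ∎

### Proof of Theorem 2

For $f_i\in C_c(\mathcal A|_{U_i})$, the section $m_T(f_i^*f_j)$ is supported in $U_i^{-1}U_j$. Its value at $g_i^{-1}g_j$ is $T(f_i(g_i)^*f_j(g_j))$. By (B1), the values $f_i(g_i)$ can be prescribed arbitrarily. Lemma 3 therefore gives, for either choice of $Q$,
$$T\text{ is positive definite}\iff[m_T(f_i^*f_j)]\ge0\text{ in }M_n(Q)\text{ for all elementary }f_1,\dots,f_n.\tag{3.1}$$
Consequently, if $m_T$ has a cp extension to the full or the reduced algebra, then $T$ is positive definite. Restricting to $A$ shows that $\kappa$ is at most the norm of the extension.

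Conversely, assume that $T$ is bounded and positive definite.

*The full algebra.* Represent $C^*(\mathcal B)$ faithfully on a Hilbert space $H$. By (3.1), the form
$$\langle f\otimes h,f'\otimes h'\rangle=\langle h,m_T(f^*f')h'\rangle$$
on the algebraic tensor product $C_c(\mathcal A)\odot H$ is positive semidefinite. Let $K$ be its Hausdorff completion.

Both $C_c(\mathcal A)$ and the unitisation $\tilde A$ act by left multiplication on the first factor, and $\langle f\eta,\eta'\rangle=\langle\eta,f^*\eta'\rangle$. For elementary $f$, put $c=(\|f\|_\infty^2-f^*f)^{1/2}\in\tilde A$. Then
$$\|f\eta\|^2+\|c\eta\|^2=\|f\|_\infty^2\|\eta\|^2 .$$
So left multiplication defines a \*-representation $\pi$ of $C_c(\mathcal A)$ by bounded operators on $K$. It extends to $C^*(\mathcal A)$ by maximality of the norm.

Define $V_\lambda:H\to K$ by $V_\lambda h=e_\lambda\otimes h$. Then
$$\|V_\lambda\|^2=\|T_X(e_\lambda^2)\|\le\kappa,\qquad V_\lambda^*\pi(f)V_\lambda=m_T(e_\lambda fe_\lambda).$$
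Since each $T_g$ is bounded, the closed graph theorem shows that $m_T$ is sup-norm continuous on the sections supported in any fixed compact set. By (2.1), it follows that $m_T(e_\lambda fe_\lambda)\to m_T(f)$ in $C^*(\mathcal B)$ for elementary $f$.

The cp maps $V_\lambda^*\pi(\cdot)V_\lambda$ thus have norm at most $\kappa$ and converge pointwise in norm on a dense subspace. They therefore converge on all of $C^*(\mathcal A)$. The limit is a cp extension $\Phi:C^*(\mathcal A)\to C^*(\mathcal B)$ of $m_T$, with $\|\Phi\|\le\kappa$.

*The reduced algebra.* We have $P\Lambda\Phi=T_XP\Lambda$, since both sides agree on $C_c(\mathcal A)$. Suppose $\Lambda(y)=0$. The Schwarz inequality $\Phi(y)^*\Phi(y)\le\kappa\,\Phi(y^*y)$ gives
$$0\le P\Lambda\big(\Phi(y)^*\Phi(y)\big)\le\kappa\,T_XP\Lambda(y^*y)=0 .$$
As $P$ is faithful, $\Lambda\Phi(y)=0$. Hence $\Phi$ descends to a map $C_r^*(\mathcal A)\to C_r^*(\mathcal B)$ of norm at most $\kappa$. This map is cp, because positive matrices over a quotient lift to positive matrices.

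*Norms and strictness.* Both extensions have norm $\kappa$, and the norm of a cp map equals its cb-norm. Both send the approximate unit $(e_\lambda)$ to the bounded net $(T_X(e_\lambda))$. Since $B\subseteq Q$ and $BQ$ is dense in $Q$, the net $T_X(e_\lambda)d$ converges for all $d\in Q$ if and only if it converges for all $d\in B$. Now apply (2.3). ∎

## 4. The dilation

### 4.1 Definitions

A *twisted action* $(\alpha,\sigma)$ on a C\*-bundle $(A_x)_{x\in X}$ consists of isomorphisms $\alpha_g:A_{s(g)}\to A_{r(g)}$ and unitaries $\sigma(g,h)\in\mathcal M(A_{r(g)})$ for composable $g,h$. They satisfy $\alpha_x=\mathrm{id}$, $\sigma(x,x)=1$ and
$$\alpha_g\alpha_h=\operatorname{Ad}\sigma(g,h)\circ\alpha_{gh},\qquad \alpha_g(\sigma(h,k))\,\sigma(g,hk)=\sigma(g,h)\,\sigma(gh,k).$$
The map $(g,a)\mapsto\alpha_g(a)$ must be continuous, and right multiplication by $\sigma$ must preserve continuous sections over $G^{(2)}$.

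The associated Fell bundle $\mathcal A$ is the pullback of $(A_x)$ along $r$. We write its fibres in the usual crossed product notation $A_g=A_{r(g)}u_g$. The product and involution are computed by treating the $u_g$ as unitaries subject to
$$u_x=1,\qquad u_gau_g^*=\alpha_g(a),\qquad u_gu_h=\sigma(g,h)u_{gh}.\tag{4.1}$$
Formally, $u_g$ is the element $1\in\mathcal M(A_{r(g)})$ in the fibre over $g$ when the same algebraic construction is applied to the multiplier algebras.

This bundle is saturated, and its section algebras are by definition the crossed products. The continuity axioms give
$$(g,h)\mapsto u_gf(h)\ \text{ is continuous on }G^{(2)}\text{ for every }f\in C_c(\mathcal A).\tag{4.2}$$
Let $\mathcal B$ come from a second twisted action $(\beta,\tau)$, with unitaries $v_g$.

An *equivariant correspondence* $(\mathcal E,L)$ consists of two things. First, $\mathcal E=(E_x)_{x\in X}$ is a Banach bundle of nondegenerate $A_x$-$B_x$ C\*-correspondences, in which inner products and module products of continuous sections are continuous. Second, $L_g:E_{s(g)}\to E_{r(g)}$ are invertible linear isometries such that:

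- **(E1)** $L_x=\mathrm{id}$ and $L_gL_h\eta=\sigma(g,h)(L_{gh}\eta)\tau(g,h)^*$;
- **(E2)** $L_g(a\eta)=\alpha_g(a)L_g\eta$, $\;L_g(\eta b)=(L_g\eta)\beta_g(b)$ and $\langle L_g\eta,L_g\zeta\rangle=\beta_g(\langle\eta,\zeta\rangle)$;
- **(E3)** $g\mapsto\langle\eta(r(g)),L_g\zeta(s(g))\rangle$ is continuous for all $\eta,\zeta\in C_c(\mathcal E)$.

By nondegeneracy, (E2) also holds for $a,b$ in the multiplier algebras.

An element $\xi\in\mathcal M(E_x)$ is a pair of bounded linear maps $a\mapsto a\xi$ and $b\mapsto\xi b$, from $A_x$ and $B_x$ into $E_x$, with $a(\xi b)=(a\xi)b$. This identity makes them module maps. Inserting approximate units shows that they have the same norm, denoted $\|\xi\|$.

The space $C_b(\mathcal M(\mathcal E))$ consists of the bounded families $\xi(x)\in\mathcal M(E_x)$ such that $a\xi,\xi b\in C_0(\mathcal E)$ for all $a\in A$ and $b\in B$. It carries the supremum norm. We write $\xi$ for $\xi(x)$ when the fibre is clear.

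The equality $T=T_{\mathcal E,L,\xi,\zeta}$ means that
$$T(c^*u_gd)=\langle c\xi,L_g(d\zeta)\rangle\,v_g\qquad(c\in A_{r(g)},\ d\in A_{s(g)}).\tag{4.3}$$
This is the formula $T_g(a)=\langle\xi(r(g)),a\overline L_g\zeta(s(g))\rangle$ of [BKMS], evaluated at $a=c^*\alpha_g(d)$. Every $a\in A_{r(g)}$ has this form, so the two definitions agree. The norm $\|T\|_{FS}$ is the infimum of $\|\xi\|\|\zeta\|$ over all such presentations of $T$.

For a bisection $U$ and $\eta\in C_0(\mathcal E|_{s(U)})$, put $(L_U\eta)(r(g))=L_g\eta(s(g))$ for $g\in U$, and extend by zero. A triple $(\mathcal E,L,\xi)$ is *cyclic* if the sections $L_U(a\xi b)$ span a dense subspace of $C_0(\mathcal E)$, where $U$ is any bisection, $a\in C_0(\mathcal A|_{s(U)})$ and $b\in C_0(\mathcal B|_{s(U)})$.

### 4.2 Coefficients are positive definite

Suppose $T=T_{\mathcal E,L,\xi,\xi}$. For $a\in A_g$ and $b\in B_{g^{-1}}$, put
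$$[a,b]=L_g\big((u_g^*a)\,\xi\,(bv_g)\big)\in E_{r(g)}.$$

**Lemma 4.** *Let $g,h\in G^x$, $a\in A_g$, $a'\in A_h$, $b\in B_{g^{-1}}$ and $b'\in B_{h^{-1}}$. Then*
$$\big\langle[a,b],[a',b']\big\rangle=b^*\,T(a^*a')\,b'.$$

*Proof.* Write $a=u_gc$ and $a'=u_hd$. By (E2), $[a,b]=L_g(c\xi)(v_gb)$ and $[a',b']=L_h(d\xi)(v_hb')$.

Put $k=g^{-1}h$, $\sigma=\sigma(g,k)$ and $\tau=\tau(g,k)$, so that $u_gu_k=\sigma u_h$ and $v_gv_k=\tau v_h$. Put $c_1=u_g^*\sigma u_gc$. Applying (E1), (E2) and (4.3) in turn gives
$$
\begin{aligned}
\langle L_g(c\xi),L_h(d\xi)\rangle
&=\langle\sigma L_g(c\xi),L_gL_k(d\xi)\rangle\,\tau\\
&=v_g\,\langle c_1\xi,L_k(d\xi)\rangle\,v_g^*\tau\\
&=v_g\,T(c_1^*u_kd)\,v_k^*v_g^*\tau .
\end{aligned}
$$
Here $c_1^*u_kd=a^*a'$ and $v_k^*v_g^*\tau=v_h^*$. Multiply on the left by $(v_gb)^*$ and on the right by $v_hb'$. ∎

**Proposition 5.** *If $T=T_{\mathcal E,L,\xi,\xi}$, then $T$ is strict, bounded and positive definite, and $\kappa=\|T\|_{FS}=\|\xi\|^2$.*

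*Proof.* By Lemma 4, the sum in (2.2) equals $\langle\eta,\eta\rangle$ for $\eta=\sum_i[a_i,b_i]$. So $T$ is positive definite.

For any presentation $T=T_{\mathcal E',L',\xi',\zeta'}$, formula (4.3) gives $T_x(c^*d)=\langle c\xi',d\zeta'\rangle$. Letting $c$ run through an approximate unit yields $\kappa\le\|\xi'\|\|\zeta'\|$. Also, $\|c\xi\|^2=\|T_x(c^*c)\|\le\kappa\|c\|^2$. Hence
$$\|\xi\|^2\le\kappa\le\|T\|_{FS}\le\|\xi\|^2 .$$

For $b\in B$, formula (4.3) gives $b^*T_X(e_\lambda)b=\langle\xi b,e_\lambda(\xi b)\rangle$. This net converges, because $\xi b\in C_0(\mathcal E)$ and $A$ acts nondegenerately on $C_0(\mathcal E)$ by (B2). So $T$ is strict by (2.3). ∎

### 4.3 Existence

**Proposition 6.** *Every strict bounded positive-definite multiplier $T$ equals $T_{\mathcal E,L,\xi,\xi}$ for some cyclic triple.*

*Proof.* We take the formula of Lemma 4 as a definition.

*Fibres.* On the algebraic direct sum $\bigoplus_{g\in G^x}A_g\odot B_{g^{-1}}$, put
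$$\langle a\otimes b,a'\otimes b'\rangle=b^*T(a^*a')b',\qquad m(a\otimes b)m'=ma\otimes bm',$$
for $m\in\mathcal M(A_x)$ and $m'\in\mathcal M(B_x)$. Condition (2.2) says exactly that this $B_x$-valued form is positive. Let $E_x$ be its Hausdorff completion, a Hilbert $B_x$-module.

The unitaries of $\mathcal M(A_x)$ preserve the form and span $\mathcal M(A_x)$. So the left action extends to a \*-representation by adjointable operators. Its restriction to $A_x$ is nondegenerate, because
$$\|a\otimes b\|\le\kappa^{1/2}\|a\|\|b\|.\tag{4.4}$$

*The action.* Define
$$L_g(a\otimes b)=u_ga\otimes bv_g^*.$$
Since $(u_ga)^*(u_ga')=a^*a'$, we have $\langle L_g\eta,L_g\zeta\rangle=v_g\langle\eta,\zeta\rangle v_g^*$. Thus $L_g$ extends to an isometry $E_{s(g)}\to E_{r(g)}$, with inverse $a\otimes b\mapsto u_g^*a\otimes bv_g$. Conditions (E1) and (E2) follow directly from (4.1). For example,
$$L_gL_h(a\otimes b)=u_gu_ha\otimes b(v_gv_h)^*=\sigma(g,h)\,L_{gh}(a\otimes b)\,\tau(g,h)^*.$$

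*The topology.* For a bisection $U$, $f\in C_c(\mathcal A|_U)$ and $w\in C_c(\mathcal B|_{U^{-1}})$, put
$$(f\otimes w)(r(g))=f(g)\otimes w(g^{-1})\qquad(g\in U),$$
and extend by zero. Let $\Gamma$ be the span of these sections. It is dense in every fibre and stable under the actions of $A$, $B$ and $C_0(X)$. Its pointwise inner products are continuous, since
$$\langle f\otimes w,f'\otimes w'\rangle=w^*\,m_T(f^*f')\,w'\in C_c(\mathcal B|_X).$$
In particular, its members have upper semicontinuous norm. By (B3) and (B2), $\mathcal E=(E_x)$ becomes a Banach bundle with $\Gamma$ dense in $C_0(\mathcal E)$. Taking uniform limits shows that inner products and module products of all continuous sections are continuous.

To check (E3), let $\zeta=f\otimes w$ be as above, let $V$ be a bisection, and let $\chi\in C_c(V)$. The section $r(g)\mapsto\chi(g)^2L_g\zeta(s(g))$, for $g\in V$, equals $f_1\otimes w_1$, where
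$$f_1(gh)=\chi(g)u_gf(h),\qquad w_1\big((gh)^{-1}\big)=\chi(g)w(h^{-1})v_g^*\qquad(g\in V,\ h\in U).$$
By (4.2) and continuity of the involution, $f_1\in C_c(\mathcal A|_{VU})$ and $w_1\in C_c(\mathcal B|_{(VU)^{-1}})$. So $f_1\otimes w_1\in\Gamma$. This proves (E3) for sections in $\Gamma$, and uniform approximation gives the general case.

*The vector.* For $a\in A$ and $b\in B$, the section $a\otimes b:x\mapsto a(x)\otimes b(x)$ lies in $C_0(\mathcal E)$ by (4.4). For $\lambda\ge\lambda'$ we have $(e_\lambda-e_{\lambda'})^2\le e_\lambda-e_{\lambda'}$. Hence
$$
\begin{aligned}
\|a\otimes(e'_\mu-e'_{\mu'})\|&=\|T_X(a^*a)^{1/2}(e'_\mu-e'_{\mu'})\|,\\
\|(e_\lambda-e_{\lambda'})\otimes b\|^2&\le\|b^*T_X(e_\lambda-e_{\lambda'})b\|.
\end{aligned}\tag{4.5}
$$
It follows that the limits
$$a\xi=\lim_\mu a\otimes e'_\mu,\qquad \xi b=\lim_\lambda e_\lambda\otimes b$$
exist in $C_0(\mathcal E)$. The second limit is the only place in this construction where strictness is used.

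By (4.4), the values of these limits at $x$ depend only on $a(x)$ and $b(x)$, respectively, through linear maps of norm at most $\kappa^{1/2}$. Moreover, $a(\xi b)=a\otimes b=(a\xi)b$. Thus $\xi\in C_b(\mathcal M(\mathcal E))$. Formula (4.3) holds because
$$\langle c\xi,L_g(d\xi)\rangle=\lim_\mu e'_\mu(r(g))\,T(c^*u_gd)\,e'_\mu(s(g))\,v_g^*=T(c^*u_gd)\,v_g^*.$$

*Cyclicity.* For $a,b$ with compact support in $s(U)$, the section $L_U(a\xi b)$ is
$$r(g)\longmapsto u_ga(s(g))\otimes b(s(g))v_g^*\qquad(g\in U).$$
These sections lie in $\Gamma$ and span a $C_0(X)$-submodule. Their values include all elementary tensors, so this submodule is dense by (B2). ∎

### 4.4 Proof of Theorem 1

Theorem 2 gives (1)⇔(2)⇔(3) and the norms of the two extensions. Propositions 5 and 6 give (1)⇔(4), the remaining norm equalities, and the existence of a cyclic triple.

For uniqueness, let $(\mathcal E,L,\xi)$ and $(\mathcal E',L',\xi')$ be cyclic triples for $T$, with brackets $[a,b]$ and $[a,b]'$ as in §4.2. By cyclicity, the brackets span dense subspaces of the fibres. By Lemma 4, the assignment $[a,b]\mapsto[a,b]'$ defines unitaries $W_x:E_x\to E'_x$. These send $L_U(a\xi b)$ to $L'_U(a\xi'b)$, so they define a $C_0(X)$-linear unitary $W:C_0(\mathcal E)\to C_0(\mathcal E')$.

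In either triple, (E2) and then (E1) give
$$m[a,b]m'=[ma,bm'],\qquad L_g[a,b]=[u_ga,bv_g^*],$$
where $m,m'$ lie in the relevant multiplier algebras. So $W$ is an $A$-$B$-bimodule map that intertwines $L$ and $L'$. Finally, $W(a\xi b)=a\xi'b$ for $a\in A$ and $b\in B$. Letting $a$ or $b$ run through an approximate unit shows that $W$ sends $\xi$ to $\xi'$. ∎

## 5. Fibrewise strictness is not enough

**Example 7.** Let $G=X=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$, with only unit arrows. Take the trivial bundles with fibres $A_x=c_0$ and $B_x=\mathbb C$. Define $T_n(a)=a_n$ for $n\in\mathbb N$, and $T_\infty=0$.

For $f\in C(X,c_0)$ we have
$$|f(n)_n|\le\|f(n)-f(\infty)\|+|f(\infty)_n|\to0,$$
so $T$ is a multiplier. Each $T_x$ is a positive functional of norm at most one, and is therefore cp and strict. Thus $T$ is bounded, positive definite and fibrewise strict.

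The constant sections $e_N=1_{\{1,\dots,N\}}$ form an approximate unit of $C(X,c_0)$. Their images $m_T(e_N)=1_{\{1,\dots,N\}}$ do not converge in the unital algebra $C(X)$, where the strict and norm topologies agree. Hence (2) and (3) fail. By Theorem 1, so does (4).

The point missed in the proof in [BKMS] is the continuity of $x\mapsto\xi(x)b(x)$. The exact condition needed is the following.

**Proposition 8.** *Let $T$ be bounded and positive definite, with every $T_x$ strict. Let $p(x)\in\mathcal M(B_x)$ be the strict limit of $T_x(e_\lambda(x))$. Then $T$ is strict if and only if $x\mapsto p(x)b(x)$ is continuous for every $b\in B$.*

*Proof.* If $T$ is strict, then $pb$ is the uniform limit of $T_X(e_\lambda)b$, so it is continuous.

Conversely, suppose $pb$ is continuous. The functions
$$x\mapsto\big\|b(x)^*\big(p(x)-T_x(e_\lambda(x))\big)b(x)\big\|$$
are upper semicontinuous, vanish at infinity, and decrease pointwise to zero. By Dini's theorem they converge uniformly. Apply (2.3). ∎

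The two notions of strictness therefore agree when $X$ is discrete, and in particular for groups. They also agree when the $A_x$ are unital with continuous unit section, since then $p(x)=T_x(1)$ is a continuous section.

If $T$ is bounded, positive definite and only fibrewise strict, Theorem 2 still gives both cp extensions, with norm $\kappa$. The construction in §4.3 also goes through, with the second estimate in (4.5) applied in each fibre. It gives a bounded cyclic family $\xi(x)\in\mathcal M(E_x)$ that satisfies (4.3) and has $a\xi\in C_0(\mathcal E)$ for all $a\in A$. What can fail is the strictness of the extensions and the continuity of $\xi b$, and both do fail in Example 7.
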